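\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\ufin}{\mathsf{U}_{\mathrm{fin}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
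\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title{The Scheepers Diagram beyond its Last Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peng's theorem, which Tsaban simplified and strengthened, asserts that the Hurewicz property implies $\sfin(\Ga,\Om)$. We improve it and determine its limits:
\begin{enumerate}
\item The weaker property $\ufin(\Op,\Tau)$ implies $\sfin(\Ga,\Om)$. Under near coherence of filters, so does $\ufin(\Op,\Om)$.
\item The conclusion cannot be strengthened to $\sfin(\Tau,\Om)$, even for sets of reals all of whose Borel images in the Baire space are bounded.
\item For sets of reals, $\sone(\rmA,\Tau)=\sone(\rmA,\Ga)$ for $\rmA=\Ga,\Tau,\Om$, and $\sfin(\Om,\Tau)$ implies $\sone(\Om,\Om)$.
\item Under the Continuum Hypothesis, $\sfin(\Om,\Tau)$ does not imply the Hurewicz property.
\end{enumerate}
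These results solve problems of Scheepers and of Tsaban, and leave only four implications undecided in the Scheepers Diagram with $\tau$-covers.
\end{abstract}

\maketitle

\section{Introduction}

The Scheepers Diagram organizes the classic selective covering properties, among them those of Menger, Hurewicz, Rothberger and Gerlits--Nagy. Just, Miller, Scheepers and Szeptycki~\cite{coc2} decided all but two of its potential implications. Peng~\cite{Peng} decided these two: the Hurewicz property implies $\sfin(\Ga,\Om)$ and, under the Continuum Hypothesis, $\ufin(\Op,\Om)$ does not. Tsaban~\cite[\S3]{Book} named the positive result the \emph{Scheepers Diagram Last Theorem}, gave it a short proof, and showed that the resulting cover may be taken groupable. This is the theorem that we improve.

We recall the notions involved. Covers are countable and open, and do not have the whole space as a member. For a family $\cU$ and a point $x$, let $\cU(x):=\{U\in\cU : x\in U\}$. We write $A\as B$ if $A\sm B$ is finite. \emph{Almost all} means all but finitely many, and $\N=\{1,2,\dotsc\}$. A cover $\cU$ of a space $X$ is:
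\begin{itemize}
\item an \emph{$\omega$-cover} if each finite subset of $X$ lies in a member of $\cU$ (and thus in infinitely many members);
\item a \emph{$\tau$-cover} if the sets $\cU(x)$, for $x\in X$, are infinite and pairwise $\as$-comparable;
\item \emph{point-cofinite} if it is infinite and every set $\cU(x)$ is cofinite in $\cU$.
\end{itemize}
These types of covers are denoted $\Om$, $\Tau$ and $\Ga$, respectively, and $\Op$ stands for all covers. We have $\Ga\sub\Tau\sub\Om\sub\Op$.

Let $\rmA$ and $\rmB$ be types of covers. A space satisfies $\sone(\rmA,\rmB)$ if for all $\cU_1,\cU_2,\dotsc\in\rmA$ there are $U_n\in\cU_n$ with $\{U_n:n\in\N\}\in\rmB$. It satisfies $\sfin(\rmA,\rmB)$ if there are, instead, finite sets $\cF_n\sub\cU_n$ with $\bigcup_n\cF_n\in\rmB$. In $\ufin(\rmA,\rmB)$, the given covers have no finite subcovers and the requirement is $\{\bigcup\cF_n:n\in\N\}\in\rmB$. As in~\cite{MST}, the sets $\cF_n$ may be empty; for $\tau$-covers this convention matters~\cite{Comments}. A \emph{set of reals} is a space homeomorphic to a subset of the Cantor space.

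Between the Hurewicz property and the Scheepers property, which Peng's two results separate, lies a third one:
\[
\underset{\text{Hurewicz}}{\ufin(\Op,\Ga)}\longrightarrow\ufin(\Op,\Tau)\longrightarrow\underset{\text{Scheepers}}{\ufin(\Op,\Om)}.
\]
It belongs to Tsaban's extension of the Scheepers Diagram by $\tau$-covers~\cite{tautau}. This extension has $22$ properties, and many of its potential implications were left open by Mildenberger, Shelah and Tsaban~\cite{MST}. It offers two ways to improve the Last Theorem: weaken the hypothesis to $\ufin(\Op,\Tau)$, or strengthen the conclusion to $\sfin(\Tau,\Om)$.

In Section~\ref{sec:last} we prove our main theorem: the first improvement holds, for all topological spaces. In Section~\ref{sec:limit} we show that the second is not provable.

Section~\ref{sec:single} contains four further new implications. One of them answers Scheepers's question whether $\sone(\Om,\Tau)$ implies the Hurewicz property. In Section~\ref{sec:tower} we construct, under the Continuum Hypothesis, a set of reals that is not Hurewicz although each of its $\omega$-covers contains a $\tau$-cover. It solves the principal problem on $\tau$-covers in Tsaban's survey~\cite{Problems}, and shows that the hypothesis of our main theorem is strictly weaker than Peng's.

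Section~\ref{sec:diagram} assembles the resulting diagram. We do not complete it: four implications remain open.

\section{The Last Theorem with a weaker hypothesis}\label{sec:last}

Peng's argument covers a finite set one point at a time. The first point belongs to all sets in a long interval of a given cover. Within that interval there is a shorter one that also serves the second point, and so on. The Hurewicz property guarantees that each point is served at almost all locations. Without it, an interval serving one point may be useless for the next. Our observation is that a $\tau$-cover tells us which point to treat first.

Throughout this section, $X$ is a topological space with point-cofinite covers $\cU_n=\{U^n_m:m\in\N\}$, bijectively enumerated, for $n\in\N$. Functions $g\in\NN$ are always taken with $g(n)\ge n$ for all $n$. Put
\[
D^n_m:=U^1_m\cap\dots\cap U^n_m,
\]
and for a finite set $F\sub X$ let
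\[
G(F,g):=\{n : F\sub D^n_j\text{ for some }j\in[n,g(n)]\}.
\]
The following lemma is the inductive step of Peng's argument, in Tsaban's form~\cite[Theorem~3.2]{Book}, with auxiliary sets $W_i$ inserted.

\begin{lem}\label{lem:step}
Let $g\in\NN$, and let $W_1,W_2,\dotsc$ be open sets such that each point is in $W_i$ for infinitely many $i$. Define
\[
V^n_m:=\bigcup\Bigl\{W_i\cap\bigcap_{j=i}^{g(i)}D^n_j : n\le i,\ g(i)\le m\Bigr\}.
\]
\begin{enumerate}
\item For each $n$, the open sets $V^n_m$ increase with $m$ and their union is $X$.
\item Let $h\in\NN$ and $x\in V^n_{h(n)}$. There is $i\ge n$ such that $x\in W_i$ and, for every finite set $F$,
\[
i\in G(F,g)\ \Longrightarrow\ n\in G(F\cup\{x\},h).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) A given point is in $D^n_j$ for almost all $j$, and in $W_i$ for infinitely many $i$.

(2) Let $i$ witness that $x\in V^n_{h(n)}$. Suppose that $F\sub D^i_j$ with $j\in[i,g(i)]$. Then $j\in[n,h(n)]$ and $x\in D^n_j$. As $n\le i$, we also have $F\sub D^n_j$.
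\end{proof}

\begin{lem}\label{lem:chain}
Assume that $X$ satisfies $\ufin(\Op,\Tau)$. For each $n$, let $V^n_1\sub V^n_2\sub\dotsb$ be open sets with union $X$. There are $h\in\NN$ and open sets $W_n\sub V^n_{h(n)}$ such that the sets $\{n:x\in W_n\}$, for $x\in X$, are infinite and pairwise $\as$-comparable.
\end{lem}
\begin{proof}
Let $I$ be the set of all $n$ such that $V^n_m=X$ for some $m$. If $I$ is infinite, take $W_n=X$ for $n\in I$ and $W_n=\emptyset$ otherwise. If $I$ is finite, apply $\ufin(\Op,\Tau)$ to the covers with $n\notin I$. We obtain sets $W_n$, each empty or of the form $V^n_m$, that form a $\tau$-cover. Replace every repetition of an earlier set by $\emptyset$, and put $W_n=\emptyset$ for $n\in I$.
\end{proof}

\begin{thm}\label{thm:main}
For all topological spaces, $\ufin(\Op,\Tau)$ implies $\sfin(\Ga,\Om)$.
\end{thm}
\begin{proof}
Let $g_0(n):=n$ and $W^0_n:=X$ for all $n$. Given $g_l$ and the sets $W^l_n$, form the sets $V^n_m$ of Lemma~\ref{lem:step} from them. Apply Lemma~\ref{lem:chain} to obtain a function $g_{l+1}$ and open sets $W^{l+1}_n\sub V^n_{g_{l+1}(n)}$. Let
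\[
A^l(x):=\{n:x\in W^l_n\}.
\]
For each $l$, these sets are infinite and pairwise comparable. We prove, by induction on $l$, that every $l$-element set $F\sub X$ satisfies
\begin{equation}\label{eq:main}
\bigcap_{x\in F}A^l(x)\as G(F,g_l).
\end{equation}
For $l=0$, both sides are $\N$.

Let $|F|=l+1$. Choose a point $x\in F$ with $A^l(x)\as A^l(y)$ for all $y\in F$, and let $F':=F\sm\{x\}$. By the induction hypothesis, $A^l(x)\as G(F',g_l)$. Fix $N$ such that every $i\ge N$ in $A^l(x)$ belongs to $G(F',g_l)$.

Let $n\ge N$ be in $A^{l+1}(x)$. Then $x\in V^n_{g_{l+1}(n)}$. The number $i\ge n$ provided by Lemma~\ref{lem:step}(2) is in $A^l(x)$, and thus in $G(F',g_l)$. Hence $n\in G(F,g_{l+1})$. This shows that $A^{l+1}(x)\as G(F,g_{l+1})$, and completes the induction.

Select
\[
\cF_n:=\{U^n_m : m\le\max\{g_1(n),\dots,g_n(n)\}\}.
\]
Let $F$ have $l$ elements. The left-hand side of~\eqref{eq:main} is infinite, so there is $n\ge l$ in $G(F,g_l)$. Then $F$ lies in a member of $\cF_n$.
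\end{proof}

For a Hurewicz space, all sets $A^l(x)$ can be taken cofinite. Then~\eqref{eq:main} says that every finite set lies in a member of $\cF_n$ for almost all $n$, which yields Tsaban's groupable version of Peng's theorem.

By Peng's counterexample, ZFC does not allow us to weaken the hypothesis further to $\ufin(\Op,\Om)$. Consistently, however, this is possible. \emph{Near coherence of filters} (NCF) asserts that any two free ultrafilters on $\N$ have the same image under some finite-to-one map. It is consistent~\cite{BlassShelah}, and it implies that some free ultrafilter has a base of cardinality smaller than the dominating number $\fd$~\cite{NCF}.

The next lemma is extracted from an argument of K\l{}ad\'z-Duda, Szewczak and Zdomskyy~\cite[\S5]{KSZ}.

\begin{lem}\label{lem:ncf}
Assume NCF, and let $\mathcal P$ be a free ultrafilter with a base $\mathcal B$. Assume that $X$ satisfies $\ufin(\Op,\Om)$, and for each $n$ let $V^n_1\sub V^n_2\sub\dotsb$ be open sets with union $X$. There is a set $H\sub\NN$ with $|H|\le|\mathcal B|$ such that, for each $x\in X$, some $h\in H$ satisfies $x\in V^n_{h(n)}$ for all $n$.
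\end{lem}
\begin{proof}
By taking finite intersections, we may assume that $V^{n+1}_m\sub V^n_m$. If for every $n$ some $V^n_m$ equals $X$, one function suffices. Otherwise, almost all of the covers have no finite subcover. Then there is $g$ such that the sets $A(x):=\{n:x\in V^n_{g(n)}\}$ have infinite finite intersections. Extend them to a free ultrafilter $\mathcal Q$, and let $\varphi$ be a finite-to-one map with $\varphi(\mathcal P)=\varphi(\mathcal Q)$.

For $B\in\mathcal B$ and $n\in\N$, choose $k\in\varphi[B]$ with $\min\varphi^{-1}(k)\ge n$. Let $h_B(n)$ be the maximum of $g$ on $\varphi^{-1}(k)$.

Given $x$, there is $B\in\mathcal B$ with $\varphi[B]\sub\varphi[A(x)]$. For each $n$, the fiber chosen for $B$ and $n$ contains some $i\in A(x)$, and $x\in V^i_{g(i)}\sub V^n_{h_B(n)}$.
\end{proof}

\begin{thm}\label{thm:ncf}
Assume NCF. For every topological space, the properties $\ufin(\Op,\Om)$ and $\sfin(\Ga,\Om)$ are equivalent.
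\end{thm}
\begin{proof}
The implication from $\sfin(\Ga,\Om)$ is a part of the Scheepers Diagram. Assume that $X$ satisfies $\ufin(\Op,\Om)$, and let $\kappa<\fd$ be the cardinality of a base of a free ultrafilter.

We define sets $H_l\sub\NN$ of cardinality at most $\kappa$ such that each $l$-element set $F$ has $G(F,h)=\N$ for some $h\in H_l$. Let $H_0$ consist of the identity function. For each $g\in H_l$, apply Lemma~\ref{lem:ncf} to the sets of Lemma~\ref{lem:step} formed from $g$ and $W_i=X$. Let $H_{l+1}$ be the union of the resulting families. By Lemma~\ref{lem:step}(2), it is as required.

As $\kappa<\fd$, there is a function $f$ such that each $h\in\bigcup_lH_l$ has $h(n)\le f(n)$ for infinitely many $n$. Then $\{U^n_m:n\in\N,\ m\le f(n)\}$ is an $\omega$-cover.
\end{proof}

For sets of reals in the Miller model, where NCF holds, this equivalence also follows from Zdomskyy's theorem that products of Menger sets are Menger in that model~\cite{Miller}.

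\section{Why the conclusion cannot be strengthened}\label{sec:limit}

A subset of $\NN$ is \emph{bounded} if a single function eventually dominates all of its members. A set of reals whose Borel images in $\NN$ are all bounded satisfies $\sone(\Ga,\Ga)$, even for Borel covers~\cite[Theorem~1]{CBC}. In particular, it is Hurewicz. We will see that such a set may fail $\sfin(\Tau,\Om)$.

The example lives in a product of finite trees. We need a partition theorem for this product, of the kind proved by Di~Prisco, Llopis and Todorcevic~\cite{DLT} and by Shelah and Zapletal~\cite{SZ}. We include a proof of the required version.

For finite binary sequences, $s\sqsubseteq t$ means that $t$ extends $s$. For a finite set $S$ of such sequences, let $S_s:=\{t\in S:s\sqsubseteq t\}$. Define the \emph{height} of $S$ by $\hgt(\emptyset):=0$ and, for $S\ne\emptyset$,
\[
\hgt(S):=1+\max_{s\in S}\min\{\hgt(S_{s0}),\hgt(S_{s1})\}.
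\]
Height is monotone with respect to inclusion. Call $s$ a \emph{witness} for $S$ if the maximum is attained at $s$.

\begin{lem}\label{lem:height}
\mbox{}
\begin{enumerate}
\item $\hgt(S\cup S')\le\hgt(S)+\hgt(S')$.
\item If $\hgt(S)\ge2$, there are incomparable $u,v\in S$ with $\hgt(S_u)\ge\hgt(S)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on $|S\cup S'|$. Let $s$ be a witness for $S\cup S'$, say $s\in S$. For some $i\in\{0,1\}$ we have $\hgt(S_{si})\le\hgt(S)-1$. Then
\[
\hgt(S\cup S')\le1+\hgt(S_{si}\cup S'_{si})\le\hgt(S)+\hgt(S').
\]

(2) Let $s$ be a witness for $S$. Take a witness $u$ for $S_{s0}$, and any $v\in S_{s1}$.
\end{proof}

By induction on $k$, let
\[
P_k:=\prod_{j<k}|Z_j|,\qquad R_k:=2^{P_k^2},
\]
and let $Z_k$ be the set of binary sequences of length at most $R_k^{k^2}$. For a nonempty set $S\sub Z_k$, put
\[
\|S\|_k:=\tfrac1k\log_{R_k}\hgt(S).
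\]
Then $\|Z_k\|_k\ge k$. The product $Z:=\prod_kZ_k$ is homeomorphic to the Cantor space.

A \emph{box} is a set $p=\prod_kp_k$ with $\emptyset\ne p_k\sub Z_k$. For boxes, we write $q\le_\epsilon p$ if $q\sub p$ and $\|q_k\|_k\ge\|p_k\|_k-\epsilon$ for all $k$. For a finite sequence $\sigma$, let $[\sigma]$ be the set of points of $Z$ extending $\sigma$.

\begin{lem}\label{lem:box}
Let $B_1,B_2,\dotsc\sub Z$ be Borel sets, $p$ a box, and $\epsilon>0$. There is a box $q\le_\epsilon p$ such that all sets $B_i\cap q$ are clopen in $q$.
\end{lem}
\begin{proof}
Call a set $B$ \emph{tame} if for all $p$ and $\epsilon$ there is $q\le_\epsilon p$ with $B\cap q$ clopen in $q$. Countably many tame sets can be treated together: treat the $i$th set with $\epsilon/2^i$, and intersect the resulting decreasing sequence of boxes, which stabilizes in each coordinate. It thus suffices to show that Borel sets are tame.

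Let $O$ be open. Fix $n>1/\epsilon$ and $\sigma\in\prod_{k<n}p_k$. We first find a box $q\sub p$ such that $q\cap[\sigma]$ is contained in $O$ or disjoint from $O$, and
\begin{equation}\label{eq:loss}
q_k=p_k\quad(k<n),\qquad \hgt(q_k)\ge\hgt(p_k)/2^{P_k}\quad(k\ge n).
\end{equation}
For $l\ge n$, color $\rho\in\prod_{k\le l}p_k$ red if $[\rho]\sub O$, and blue otherwise. Shrink the coordinates $k=l,l-1,\dots,n$ in turn, as follows. Suppose that the color no longer depends on the coordinates above $k$. Each element of $p_k$ then induces one of at most $2^{P_k}$ colorings of $\prod_{j<k}p_j$. By Lemma~\ref{lem:height}(1), some subset of $p_k$ of height at least $\hgt(p_k)/2^{P_k}$ induces only one coloring. Keep this subset.

We obtain a box $q^l$ satisfying~\eqref{eq:loss}, such that all extensions of $\sigma$ in $\prod_{k\le l}q^l_k$ have the same color. If this color is red for some $l$, take $q:=q^l$. Otherwise, let $q$ be the coordinatewise limit of a subsequence of the boxes $q^l$. Suppose that $x\in q\cap[\sigma]\cap O$. Take $m\ge n$ such that $[x(1),\dots,x(m)]\sub O$, and $l\ge m$ such that $q^l_k=q_k$ for all $k\le m$. Then the color for $l$ is red, a contradiction.

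Repeat this for all sequences $\sigma\in\prod_{k<n}p_k$, of which there are at most $P_n$. At a coordinate $k\ge n$, the height is divided by at most $R_k$, so the norm drops by at most $1/k<\epsilon$. On the final box, membership in $O$ depends only on the coordinates below $n$. Thus open sets are tame.

Complements of tame sets are tame. Given countably many tame sets, make them all relatively clopen, using $\epsilon/2$. Their union is then relatively open, and another $\epsilon/2$ makes it relatively clopen. Hence the tame sets form a $\sigma$-algebra.
\end{proof}

\begin{thm}\label{thm:limit}
Assume the Continuum Hypothesis. There is a set of reals that does not satisfy $\sfin(\Tau,\Om)$, although all of its Borel images in $\NN$ are bounded.
\end{thm}
\begin{proof}
Partition $\N$ into infinite sets $I_1,I_2,\dotsc$. Let $E_\alpha$, for $\alpha<\omega_1$, enumerate the subsets of $\N$ that meet every $I_n$ in a finite set. Let $\Psi_\alpha$, for $\alpha<\omega_1$, enumerate the Borel maps from $Z$ to $\NN$.

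Call a box $p$ \emph{wide} if $\|p_k\|_k\to\infty$, and let $p^*$ be the set of points $x\in Z$ with $x(k)\in p_k$ for almost all $k$. We construct wide boxes $p^\alpha$ such that, for $\alpha<\beta$, we have $p^\beta_k\sub p^\alpha_k$ for almost all $k$. Let $p^0:=Z$.

At a limit $\alpha$, take $\alpha_1<\alpha_2<\dotsb$ cofinal in $\alpha$. Choose $k_1<k_2<\dotsb$ such that, for $k\ge k_i$, the set $p^{\alpha_i}_k$ has norm at least $i$ and is contained in $p^{\alpha_j}_k$ for all $j\le i$. Let $p^\alpha_k:=p^{\alpha_i}_k$ for $k\in[k_i,k_{i+1})$, and $p^\alpha_k:=Z_k$ for $k<k_1$.

Suppose that $p^\alpha$ is given. Consider the countably many Borel maps that replace an initial segment of their argument by a fixed sequence and then apply $\Psi_\alpha$. By Lemma~\ref{lem:box}, they are all continuous on some box $q\le_1p^\alpha$. Then $\Psi_\alpha[q^*]$ is $\sigma$-compact, and thus bounded.

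For almost all $k$ we have $\hgt(q_k)\ge2$. For these $k$, take $u_k,v_k\in q_k$ as in Lemma~\ref{lem:height}(2), and let $p^{\alpha+1}_k:=\{t\in q_k:u_k\sqsubseteq t\}$. For the other $k$, take any incomparable $u_k,v_k\in Z_k$, and let $p^{\alpha+1}_k:=Z_k$. The box $p^{\alpha+1}$ is wide. Define
\[
x_\alpha(k):=u_k,\qquad
y_\alpha(k):=\begin{cases}v_k&k\in E_\alpha,\\ u_k&k\notin E_\alpha.\end{cases}
\]
Let $X_\alpha$ be the countable set of points that differ from $x_\alpha$ or from $y_\alpha$ in only finitely many coordinates. Finally, let $X:=\bigcup_{\alpha<\omega_1}X_\alpha$.

Every Borel map from $X$ to $\NN$ extends to some $\Psi_\alpha$. For the box $q$ of stage $\alpha$, we have $X_\beta\sub q^*$ for all $\beta\ge\alpha$. Thus $X\sm q^*$ is countable, and $\Psi_\alpha[X]$ is bounded.

For each $k$ and each sequence $t\in Z_k$ of maximal length, let
\[
U_{k,t}:=\{x\in X:x(k)\sqsubseteq t\}.
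\]
As $X$ is closed under finite modifications, these are pairwise distinct, proper clopen subsets of $X$. Let $\cU_n$ consist of the sets $U_{k,t}$ with $k\in I_n$. Each point lies in some $U_{k,t}$ for every $k$, and thus in infinitely many members of $\cU_n$. If $z\in X_\alpha$ and $z'\in X_\beta$ with $\alpha\le\beta$, then
\[
z(k)=x_\alpha(k)\sqsubseteq z'(k)
\]
for almost all $k\in I_n$. It follows that $\cU_n(z')\as\cU_n(z)$. Thus each $\cU_n$ is a $\tau$-cover.

Let $\cF_n\sub\cU_n$ be finite sets. The set of all $k$ such that some $U_{k,t}$ is selected equals $E_\alpha$ for some $\alpha$. For $k\in E_\alpha$, the sequences $x_\alpha(k)$ and $y_\alpha(k)$ are incomparable. Hence no selected set contains both $x_\alpha$ and $y_\alpha$.
\end{proof}

\section{When finite selections yield single selections}\label{sec:single}

Mildenberger, Shelah and Tsaban~\cite[\S3]{MST} proved that $\sone(\Tau,\Tau)=\sone(\Tau,\Ga)$ if and only if the former property is preserved by finite unions. They interleaved covers of two copies of a space; see also~\cite{Comments}. The same interleaving gives an unconditional result, because the two copies can be replaced by two parts of the space itself.

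\begin{lem}\label{lem:two}
Let $\rmA\in\{\Ga,\Tau\}$. If a space $X$ has disjoint clopen subsets $C_0$ and $C_1$ that both fail $\sone(\rmA,\Ga)$, then $X$ fails $\sone(\rmA,\Tau)$.
\end{lem}
\begin{proof}
For $i=0,1$, let the covers $\cU^i_1,\cU^i_2,\dotsc$ of $C_i$ witness the failure. Enumerate $\bigcup_n\cU^i_n$, and delete the first $n$ sets from $\cU^i_n$. The covers keep their type, and now every selection from them consists of infinitely many distinct sets.

The families $\{U\cup(X\sm C_i):U\in\cU^i_n\}$ are covers of $X$ of type $\rmA$. Select one member from each of them. For each $i$, the corresponding selection from the covers $\cU^i_n$ is infinite and is not a point-cofinite cover of $C_i$. Thus some point $x_i\in C_i$ is missed by infinitely many of the sets selected for $i$. All of these sets contain $C_{1-i}$. The points $x_0$ and $x_1$ show that the selected family is not a $\tau$-cover.
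\end{proof}

\begin{thm}\label{thm:collapse}
For sets of reals, $\sone(\rmA,\Tau)=\sone(\rmA,\Ga)$ for each $\rmA\in\{\Ga,\Tau,\Om\}$. In particular, $\sone(\Om,\Tau)$ implies the Hurewicz property.
\end{thm}
\begin{proof}
Let $X$ satisfy $\sone(\rmA,\Tau)$, where $\rmA\in\{\Ga,\Tau\}$. By Lemma~\ref{lem:two}, all points of $X$, with at most one exception, have a clopen neighborhood satisfying $\sone(\rmA,\Ga)$. Hence $X$ is a countable union of sets satisfying $\sone(\rmA,\Ga)$. Both $\sone(\Ga,\Ga)$ and $\sone(\Tau,\Ga)$ are preserved by countable unions~\cite{Add,tautau}. Thus $X$ satisfies $\sone(\rmA,\Ga)$.

Now let $X$ satisfy $\sone(\Om,\Tau)$. It satisfies $\sone(\Tau,\Tau)$, and therefore $\sone(\Tau,\Ga)$. Every $\omega$-cover of $X$ thus contains a $\tau$-cover, which in turn contains a point-cofinite cover. Gerlits and Nagy~\cite{GN} proved that having point-cofinite subcovers of all $\omega$-covers is equivalent to $\sone(\Om,\Ga)$.

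The converse implications hold since $\Ga\sub\Tau$.
\end{proof}

The next proof applies $\sfin(\Om,\Tau)$ twice. The first application orders the space. The second is to a cover whose members approximate the higher points in this order much more closely than the lower ones.

\begin{thm}\label{thm:sakai}
For sets of reals, $\sfin(\Om,\Tau)$ implies $\sone(\Om,\Om)$.
\end{thm}
\begin{proof}
Let $X$ be a subset of the Cantor space that satisfies $\sfin(\Om,\Tau)$. Suppose that the $\omega$-covers $\cU_1,\cU_2,\dotsc$ witness the failure of $\sone(\Om,\Om)$. Call a set \emph{$n$-small} if it lies in a member of each of $\cU_1,\dots,\cU_n$. Then:
\begin{itemize}
\item[$(*)$] If $J\sub\N$ and $Y_n$ is $n$-small for each $n\in J$, then some finite subset of $X$ lies in none of the sets $Y_n$.
\end{itemize}
Enumerate the finite binary sequences, and let $C_i$ be the set of points of $X$ that extend the $i$th sequence.

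\smallskip
\emph{The first cover.} For each $n$, the $n$-small finite unions of sets $C_i$ form an $\omega$-cover. We thus obtain a $\tau$-cover $\cW=\bigcup_n\cW_n$, where $\cW_n$ is a finite family of $n$-small clopen sets. We may assume that the families $\cW_n$ are pairwise disjoint. Write $y\preceq x$ if $\cW(y)\as\cW(x)$.
\begin{itemize}
\item[$(**)$] If $\cS\sub\cW$ has at most one member in each $\cW_n$, then there is $z\in X$ such that $\cS(y)$ is finite for all $y\preceq z$.
\end{itemize}
Indeed, by $(*)$ some nonempty finite set lies in no member of $\cS$. Let $z$ be a $\preceq$-least element of this set.

\smallskip
\emph{The second cover.} A \emph{pattern of level $n$} consists of a set $W\in\cW_n$ and indices $i_1,\dots,i_k\ge n$ such that:
\begin{enumerate}
\item $C_{i_1}\cup\dots\cup C_{i_k}\sub W$;
\item if $a\le c$, $x\in C_{i_a}$ and $y\in C_{i_c}$, then $\cW_n(x)\sub\cW_n(y)$;
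\item for each $c$, the set $\bigcup_{a>c}C_{i_a}$ is $i_c$-small.
\end{enumerate}
The \emph{union} of the pattern is $C_{i_1}\cup\dots\cup C_{i_k}$.

Every finite set $F$ lies in unions of patterns of arbitrarily large level. To see this, list $F$ as $z_1\preceq\dots\preceq z_k$. For infinitely many $n$,
\[
\emptyset\ne\cW_n(z_1)\sub\dots\sub\cW_n(z_k).
\]
Fix such $n$, and $W\in\cW_n(z_1)$. For $c=1,\dots,k$ in turn, choose $i_c\ge n$ and an open set $N_c$ as follows. First choose $i_c$ such that
\[
z_c\in C_{i_c}\sub W\cap N_1\cap\dots\cap N_{c-1}
\]
and $\cW_n(x)=\cW_n(z_c)$ for all $x\in C_{i_c}$. Then let $N_c$ be an $i_c$-small open set containing $F$. The result is a pattern.

Apply $\sfin(\Om,\Tau)$ to the sequence whose $m$th term is the $\omega$-cover by unions of patterns of level at least $m$. We obtain a $\tau$-cover $\cV$. Assign to each $V\in\cV$ a pattern with union $V$, in such a way that each level is used only finitely often. Let $W(V)$ be the set $W$ of this pattern.

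\smallskip
\emph{Claim.} For each $x\in X$ there is $z_x\in X$ such that, for each $y\preceq z_x$, almost all $V\in\cV(y)$ have the following property: $x\in V$ and, in the pattern of $V$, the relations $x\in C_{i_a}$ and $y\in C_{i_c}$ imply $a>c$.

Let $\cS_1$ consist of one member from each nonempty family $\cW_n(x)$. For each of the infinitely many levels $n$ that occur in $\cV(x)$, choose $V_n\in\cV(x)$ of level $n$. Let $\cS_2$ consist of the sets $W(V_n)$. By $(**)$, there is $z_x$ such that $\cS_1(y)$ and $\cS_2(y)$ are finite for all $y\preceq z_x$.

Fix such a point $y$. It is missed by almost all sets $V_n$, so $\cV(x)\not\as\cV(y)$. As $\cV$ is a $\tau$-cover, we have $\cV(y)\as\cV(x)$. Next, suppose that a pattern of level $n$ has $x\in C_{i_a}$ and $y\in C_{i_c}$ with $a\le c$. By (1), the family $\cW_n(x)$ is nonempty. By (2), its member in $\cS_1$ contains $y$. This happens for only finitely many $n$, and thus for only finitely many $V\in\cV$. The claim is proved.

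\smallskip
For each index $i$ that occurs in an assigned pattern, choose one set $V^i\in\cV$ in whose pattern it occurs, say as $i_c$. Let $Y_i:=\bigcup_{a>c}C_{i_a}$, computed in that pattern. By (3), the set $Y_i$ is $i$-small.

Let $F\sub X$ be finite, and take $y$ with $y\preceq z_x$ for all $x\in F$. Only finitely many members of $\cV(y)$ violate the claim for some $x\in F$. Their patterns involve finitely many indices. The levels in $\cV(y)$ are unbounded, so some index $i$ with $y\in C_i$ occurs in an assigned pattern but in none of the exceptional ones. Then $V^i$ is in $\cV(y)$ and is not exceptional, so $F\sub Y_i$. As $F$ was arbitrary, this contradicts $(*)$.
\end{proof}

\section{$\tau$-subcovers without the Hurewicz property}\label{sec:tower}

If every $\omega$-cover of a set of reals contains a $\tau$-cover, must every $\omega$-cover contain a point-cofinite cover? This is the problem $\binom{\Om}{\Tau}=\binom{\Om}{\Ga}$ of~\cite{Problems}. Theorem~\ref{thm:collapse} might suggest a positive answer. We show that the answer is negative under the Continuum Hypothesis.

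We identify the power set of $\N$ with the Cantor space. A \emph{block sequence} is a sequence $a=(a_1,a_2,\dotsc)$ of nonempty finite subsets of $\N$ with $\max a_i<\min a_{i+1}$. Write $b\le a$ if each block of $b$ is a union of blocks of $a$, and $b\le^*a$ if this holds for almost all blocks of $b$. Let $\langle a\rangle$ be the family of sets that differ finitely from a union of infinitely many blocks of $a$. If $b\le^*a$, then $\langle b\rangle\sub\langle a\rangle$.

We use Milliken's theorem~\cite{Milliken}. Let $B$ be a Borel set of block sequences, in the product of discrete topologies. For each $a$ there is $b\le a$ that is \emph{homogeneous} for $B$: either all $d\le b$ are in $B$, or none is.

The first step of the next proof is the method of Galvin and Miller~\cite{GM}. It locates some selected sets that contain a given point. Milliken's theorem then controls all other selected sets.

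\begin{lem}\label{lem:blocks}
Let $a$ be a block sequence, and let $Y$ be a countable family of subsets of $\N$ that includes all finite modifications of $\bigcup_ia_i$. For each $n$, let $\cU_n$ be a family of open sets such that each finite subset of $Y$ lies in a member of $\cU_n$. There are $b\le a$, numbers $n_1<n_2<\dotsb$, and sets $U_i\in\cU_{n_i}$ such that:
\begin{enumerate}
\item each $y\in Y$ is in $U_i$ for almost all $i$;
\item for each $x\in\langle b\rangle$, the set $\{i:x\in U_i\}$ is cofinite or differs finitely from $\{i:b_i\sub x\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z:=\bigcup_ia_i$ and $k_1:=1$, and enumerate $Y$. Given $k_j$, choose $V_j\in\cU_j$ containing the first $j$ elements of $Y$ and the finitely many sets that agree with $z$ on $[k_j,\infty)$. As $V_j$ is open, there is $k_{j+1}>k_j$ such that every set agreeing with $z$ on $[k_j,k_{j+1})$ is in $V_j$. Take $k_{j+1}$ of the form $1+\max a_i$, and let $c_j:=z\cap[k_j,k_{j+1})$. Then $c\le a$. For each $x\in\langle c\rangle$ and almost all $j$,
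\begin{equation}\label{eq:alive}
c_j\sub x\ \Longrightarrow\ x\in V_j.
\end{equation}

For a finite union $u$ of blocks of $c$, let $j(u)$ be the least $j$ with $c_j\sub u$. For each finite set $s\sub\N$, the set
\[
B_s:=\{d\le c : s\cup d_1\cup d_3\cup d_4\cup\dotsb\in V_{j(d_2)}\}
\]
is Borel. Note that the block $d_2$ is omitted from the union.

Let $c^1:=c$. Given a block sequence $c^m$, let $b_m$ be its first block. Apply Milliken's theorem finitely many times to the rest of $c^m$, to obtain a sequence $c^{m+1}$ below it that is homogeneous for all sets $B_s$ with $s\sub[1,\max b_m]$. Then $b\le c$, and $(b_{m+1},b_{m+2},\dotsc)\le c^{m+1}$ for all $m$. Let $n_i:=j(b_i)$ and $U_i:=V_{n_i}$. Item (1) is clear.

Let $x\in\langle b\rangle$. There are $m$, a set $s\sub[1,\max b_m]$, and an infinite set $A\sub(m,\infty)$ such that $x=s\cup\bigcup_{i\in A}b_i$. By~\eqref{eq:alive}, we have $x\in U_i$ for almost all $i\in A$.

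Let $i\notin A$ with $i>\min A$. Define $d\le c^{m+1}$ by
\[
d_1:=\bigcup\{b_l:l\in A,\ l<i\},\qquad d_2:=b_i,
\]
with $d_3,d_4,\dotsc$ listing the blocks $b_l$ for $l\in A$, $l>i$. Then $x\in U_i$ if and only if $d\in B_s$. By homogeneity, this does not depend on $i$. Thus $\{i:x\in U_i\}$ is cofinite or differs finitely from $A$, which proves (2).
\end{proof}

\begin{thm}\label{thm:tower}
Assume the Continuum Hypothesis. There is a set of reals that satisfies $\sfin(\Om,\Tau)$ and is not Hurewicz.
\end{thm}
\begin{proof}
Enumerate $\NN$ as $\{f_\alpha:\alpha<\omega_1\}$. Enumerate, in order type $\omega_1$, all sequences of countable families of open subsets of the Cantor space. We construct a $\le^*$-decreasing sequence of block sequences $a^\alpha$, for $\alpha<\omega_1$. Let $x_\alpha$ be the union of the blocks of $a^\alpha$, and let $Y_\alpha$ consist of all finite modifications of the sets $x_\beta$ with $\beta\le\alpha$.

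The sequence $a^0$ is arbitrary. At a limit $\alpha$, take $\alpha_1<\alpha_2<\dotsb$ cofinal in $\alpha$. Let the $k$th block of $a^\alpha$ be a block of $a^{\alpha_k}$ that lies above the blocks already chosen and is a union of blocks of $a^{\alpha_j}$ for each $j\le k$.

Suppose that $a^\alpha$ is given. If Lemma~\ref{lem:blocks} applies to $a^\alpha$, $Y_\alpha$ and the $\alpha$th sequence of families, let $b\le a^\alpha$ be as provided there. Otherwise, let $b:=a^\alpha$. Choose a subsequence $a^{\alpha+1}$ of $b$ as follows: when the blocks chosen so far have $r$ elements in total, choose a later block whose minimum exceeds $f_\alpha(r+1)$. The increasing enumeration of $x_{\alpha+1}$ then exceeds $f_\alpha$ infinitely often.

Let $X:=\bigcup_{\alpha<\omega_1}Y_\alpha$. Its elements are infinite sets, and their increasing enumerations form an unbounded continuous image of $X$ in $\NN$. Continuous images of Hurewicz spaces in $\NN$ are bounded, so $X$ is not Hurewicz.

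Consider a sequence of $\omega$-covers of $X$, and extend their members to open subsets of the Cantor space. This sequence was treated at some stage $\alpha$, where the lemma applied and provided $b$ and sets $U_i$. Let $A(x):=\{i:x\in U_i\}$.

For $x\in Y_\alpha$, the set $A(x)$ is cofinite. The other points of $X$ belong to $\langle b\rangle$ and are pairwise $\as$-comparable. Hence their sets $\{i:b_i\sub x\}$ are infinite and pairwise comparable. By the lemma, all sets $A(x)$, for $x\in X$, are infinite and pairwise comparable.

It follows that $\{U_i\cap X:i\in\N\}$ is an $\omega$-cover, so each point lies in infinitely many of its members. It is therefore a $\tau$-cover, and it was obtained by taking at most one set from each given cover.
\end{proof}

\begin{cor}
Assume the Continuum Hypothesis. There is a set of reals each of whose $\omega$-covers contains a $\tau$-cover, but which has an $\omega$-cover containing no point-cofinite cover.
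\end{cor}
\begin{proof}
Take the set of Theorem~\ref{thm:tower}, and apply $\sfin(\Om,\Tau)$ to constant sequences. The set is not Hurewicz, and thus fails $\sone(\Om,\Ga)$. The theorem of Gerlits and Nagy applies.
\end{proof}

This set also satisfies $\ufin(\Op,\Tau)$, which follows from $\sfin(\Om,\Tau)$~\cite{tautau}.

\section{The extended diagram}\label{sec:diagram}

Theorem~\ref{thm:collapse} reduces the $22$ properties of the extended diagram to $19$. They appear in Figure~\ref{fig}. The double arrows are Theorems~\ref{thm:main} and~\ref{thm:sakai}, and the other arrows were known~\cite{tautau,MST}.

\begin{figure}[!htp]
\centerline{$\xymatrix@R=17pt@C=13pt{
 & & \sone(\Om,\Ga)\ar[dl]\ar[dr] & & \\
 & \sfin(\Om,\Tau)\ar@{=>}[d]\ar[dr] & & \sone(\Tau,\Ga)\ar[dl]\ar[ddl]\ar[dr] & \\
 & \sone(\Om,\Om)\ar[dl]\ar[d]\ar[dr] & \sfin(\Tau,\Tau)\ar[ddl]\ar[dr] & & \sone(\Ga,\Ga)\ar[dl]\ar[ddl]\ar[d] \\
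\sone(\Op,\Op)\ar[d] & \sfin(\Om,\Om)\ar[d] & \sone(\Tau,\Om)\ar[dll]\ar[dl]\ar[dr] & \sfin(\Ga,\Tau)\ar[dr] & \ufin(\Op,\Ga)\ar[d] \\
\sone(\Tau,\Op)\ar[d] & \sfin(\Tau,\Om)\ar[drr] & & \sone(\Ga,\Om)\ar[dlll]\ar[d] & \ufin(\Op,\Tau)\ar@{=>}[dl] \\
\sone(\Ga,\Op)\ar[d] & & & \sfin(\Ga,\Om)\ar[d] & \\
\sfin(\Op,\Op) & & & \ufin(\Op,\Om)\ar[lll] &
}$}
\caption{The Scheepers Diagram with $\tau$-covers, for sets of reals}\label{fig}
\end{figure}

We need one more example. Fix an atomless Borel probability measure $\mu$ on a Polish space. A \emph{Sierpi\'nski set} is an uncountable set all of whose null subsets are countable. Such sets satisfy $\sone(\Ga,\Ga)$~\cite{coc2,CBC}.

\begin{lem}\label{lem:sierp}
Every Sierpi\'nski set satisfies $\sone(\Tau,\Ga)$.
\end{lem}
\begin{proof}
It suffices to show that every $\tau$-cover of a Sierpi\'nski set $S$ has a point-cofinite subcover. Enumerate the cover bijectively as $\{U_n\cap S:n\in\N\}$, with each $U_n$ open in the ambient space. For all points $x$ of that space, let $A(x):=\{n:x\in U_n\}$. Call two points \emph{equivalent} if their sets $A(x)$ differ finitely.

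Suppose that there is no point-cofinite subcover. Then no infinite set is almost contained in all sets $A(x)$ with $x\in S$. Consequently, every countable subfamily of this chain has a strict lower bound in the chain. Let
\[
L(x):=\{z\in S:A(z)\as A(x)\}.
\]
It follows that some $x\in S$ minimizes the outer measure $\delta$ of $L(x)$, and that $L(x)$ meets uncountably many equivalence classes. In particular, $\delta>0$. Let $H\supseteq L(x)$ be a Borel set of measure $\delta$.

For $y\in L(x)$, the Borel set $\{z\in H:A(z)\as A(y)\}$ contains $L(y)$, and thus has measure $\delta$. The points $y\in H$ for which this set has measure $\delta$ form a Borel set containing $L(x)$, which therefore has measure $\delta$ too. By Fubini's theorem, $A(z)\as A(y)$ for almost every pair $(y,z)\in H^2$. By symmetry, almost every pair is equivalent. Thus one class has full measure in $H$, and it contains all but countably many points of $L(x)$. This is a contradiction.
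\end{proof}

\begin{thm}\label{thm:diagram}
Let $P$ and $Q$ be properties in Figure~\ref{fig}, with no path from $P$ to $Q$. Then ZFC does not prove that $P$ implies $Q$ for sets of reals, except possibly when $P\in\{\sfin(\Tau,\Tau),\sfin(\Ga,\Tau)\}$ and $Q\in\{\sone(\Ga,\Om),\sone(\Ga,\Op)\}$.
\end{thm}
\begin{proof}
Each of the following statements is consistent.
\begin{enumerate}
\item $\sfin(\Om,\Tau)$ does not imply $\ufin(\Op,\Ga)$, by Theorem~\ref{thm:tower}.

\item $\sone(\Ga,\Ga)$ does not imply $\sfin(\Tau,\Om)$, by Theorem~\ref{thm:limit}.

\item $\sone(\Tau,\Ga)$ implies neither $\sone(\Op,\Op)$ nor $\sfin(\Om,\Om)$. Sierpi\'nski sets are not null, and thus fail $\sone(\Op,\Op)$. Under the Continuum Hypothesis, one of them fails $\sfin(\Om,\Om)$~\cite{coc2}. Apply Lemma~\ref{lem:sierp}.

\item $\ufin(\Op,\Om)$ does not imply $\sfin(\Ga,\Om)$~\cite{Peng}.

\item $\sone(\Op,\Op)$ does not imply $\ufin(\Op,\Om)$~\cite{coc2}.

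\item $\sone(\Om,\Om)$ does not imply $\ufin(\Op,\Tau)$. The least cardinalities of sets failing these properties are $\operatorname{cov}(\mathcal M)$ and $\max\{\fb,\fs\}$, respectively (see~\cite{MST}). In the Cohen model, the former is larger.

\item Neither $\sfin(\Tau,\Tau)$ nor $\sone(\Ga,\Ga)$ implies $\sone(\Tau,\Op)$. Sets of cardinality smaller than $\min\{\fb,\fs\}$ satisfy the first two properties, and consistently such a set fails the third~\cite{MST}.

\item Neither $\sfin(\Om,\Om)$ nor $\ufin(\Op,\Ga)$ implies $\sone(\Ga,\Op)$, and $\ufin(\Op,\Ga)$ does not imply $\sfin(\Ga,\Tau)$. This is known~\cite{coc2,tautau}, and easy to verify. The compact space $(\N\cup\{\infty\})^\N$ satisfies $\sfin(\Om,\Om)$ and $\ufin(\Op,\Ga)$. Its $n$th point-cofinite cover consists of the sets $\{x:x(n)\ne m\}$, for $m\in\N$. Every single selection misses a point. Given finite selections, infinitely many of them nonempty, split the indices of the nonempty ones into infinite sets $J_0$ and $J_1$. Choose points $x_i$ that avoid a selected set at each $n\in J_i$ and equal $\infty$ elsewhere. These two points show that the selection is not a $\tau$-cover.
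\end{enumerate}
Suppose that $P'$ implies $P$ and $Q$ implies $Q'$. Then a counterexample to ``$P'$ implies $Q'$'' is a counterexample to ``$P$ implies $Q$''. Inspection of the figure shows that every pair $(P,Q)$ in the statement, other than the four exceptions, arises in this way from a pair $(P',Q')$ listed above.
\end{proof}

In particular, $\sfin(\Ga,\Om)$ is the strongest property in the diagram, apart from the Hurewicz property and $\ufin(\Op,\Tau)$, that follows from either of these two. Also, every property in the diagram that provably implies $\ufin(\Op,\Om)$, other than that property itself, implies $\sfin(\Ga,\Om)$. Within the diagram, Theorem~\ref{thm:main} thus admits no further improvement.

We were unable to decide the four remaining implications.

\begin{prob}
Does $\sfin(\Ga,\Tau)$, or at least $\sfin(\Tau,\Tau)$, imply $\sone(\Ga,\Om)$ or $\sone(\Ga,\Op)$?
\end{prob}

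\end{document}
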